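# A short proof of the stability theorem for graded persistence diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betthauser, Bubenik and Edwards proved that the map from a persistence diagram to its $k$-th graded persistence diagram is 2-Lipschitz for the 1-Wasserstein distance, that it is 1-Lipschitz in the top grade, and that these constants are sharp. We give a short, self-contained proof of the whole theorem. We write a graded diagram as a sum of horizontal steps, at most one over each cell of a partition of the line. Moving the birth times changes only the steps over the cells that are crossed. Removing the old step and inserting the new one costs at most twice the length of the cell.

## 1. The theorem

A *bar* is an interval $[a,b)$ with real endpoints $a<b$. A *signed diagram* is a finite formal integer combination of bars. It is a *diagram* if its coefficients are nonnegative. In formal sums, an empty interval $[a,b)$ with $a\ge b$ counts as $0$. Bars are always counted with multiplicity.

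The *rank function* of a signed diagram $A$ assigns to each bar $I$ the number
$$r_A(I)=\sum_{J\supseteq I}A(J),$$
where $A(J)$ is the coefficient of $J$. The additive map $A\mapsto r_A$ is injective, because $r_A(I)=A(I)\neq 0$ when $I$ is a maximal bar in the support of $A$.

For a diagram $D$ and $k\geq 1$, the *$k$-th graded diagram* $D_k$ is the signed diagram determined by
$$r_{D_k}(I)=\begin{cases}1&\text{if } r_D(I)\ge k,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$
This is the definition by Möbius inversion in [1], where $r_A$ is written $\zeta*A$. The existence of $D_k$ also follows from Lemma 2 below.

The *depth* of $D$ is $\max r_D$, the largest number of bars of $D$ with a common point. If $D$ comes from a persistence module, this is the maximal rank of the module.

For diagrams $D$ and $E$, the Wasserstein distance $W=W_{1,1}$ is
$$W(D,E)=\inf\sum_i\bigl(|a_i-c_i|+|b_i-d_i|\bigr).$$
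The infimum is over all *matchings*, that is, all finite expressions
$$D=\sum_i[a_i,b_i),\qquad E=\sum_i[c_i,d_i),\qquad a_i\le b_i,\quad c_i\le d_i. \tag{2}$$
The empty intervals play the role of diagonal points. For signed diagrams with positive and negative parts $A=A^+-A^-$ and $B=B^+-B^-$, one sets, as in [1, 4],
$$W(A,B)=W(A^++B^-,\;B^++A^-).$$

**Theorem** (Betthauser–Bubenik–Edwards [1, §6]). *Let $D$ and $E$ be diagrams of depth at most $K$, where $K\ge1$. Then:*

- *(a) $W(D_k,E_k)\le 2\,W(D,E)$ for every $k$.*
- *(b) $W(D_K,E_K)\le W(D,E)$, and $D_k=E_k=0$ for $k>K$.*
- *(c) For each $K$, there is a pair $D\neq E$ of depth $K$ that attains equality in (a) for all $k<K$ and also in (b).*

### Previous work

The only earlier proof I know is the original one in [1]. It first establishes a normal form for graded diagrams. It then joins $D$ to $E$ by geodesics that move one coordinate at a time, and subdivides them whenever the normal form changes. Finally, it distinguishes five cases for what happens at the end of a piece. The metric properties of the signed distance come from Bubenik and Elchesen [4].

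The bars of $D_k$ encode the peaks and valleys of the $k$-th persistence landscape [1]. Bubenik and Zhao [6] and Bubenik [3] have recently given short stability proofs for landscapes. These bound $L^p$ distances between landscapes in terms of different ground metrics on bars, and do not give the theorem above.

### What is new

The new ingredients are the step formula (Lemma 2) and its use as a transport plan. The proof needs no normal form, no geodesics and no analysis of colliding points. All births move at once, and ties need no special treatment. No outside result is used. The proof also gives a stronger form of (a), inequality (3), in which overlapping displacements are paid for only once.

Three ideas are borrowed. Lemma 1 is the standard description of the 1-Wasserstein distance as a Kantorovich–Rubinstein, or Arens–Eells, norm (see [4, 7]), and its proof is included for completeness. The use of a $k$-th largest value is analogous to Bubenik's formula for landscapes [2]. Comparing matched bars through their intersection is in the spirit of the algebraic Wasserstein distances of [5].

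## 2. A standard fact about $W$

For a point $p=(a,b)$ with $a\le b$, write $\langle p\rangle=[a,b)$. A *plan* for a signed diagram $A$ is a finite expression
$$A=\sum_i\bigl(\langle p_i\rangle-\langle q_i\rangle\bigr).$$
Its *cost* is $\sum_i\|p_i-q_i\|_1$. Let $\|A\|$ be the infimum of the costs of all plans for $A$. Reversing and concatenating plans gives
$$\|-A\|=\|A\|,\qquad \|A+B\|\le\|A\|+\|B\|.$$

**Lemma 1.** *For signed diagrams $A$ and $B$, we have $W(A,B)=\|A-B\|$.*

*Proof.* Put $P=A^++B^-$ and $Q=B^++A^-$. Every matching of $P$ with $Q$ is a plan for $P-Q=A-B$ of the same cost.

Conversely, take a plan for $P-Q$. Delete any pair with $p_i=q_i$. Whenever $q_i=p_j$ with $i\neq j$, replace these two pairs by $(p_i,q_j)$. Each operation shortens the plan without increasing its cost. When neither applies, the sum has no cancellation, so
$$\textstyle\sum_i\langle p_i\rangle=(P-Q)^+,\qquad \sum_i\langle q_i\rangle=(P-Q)^-.$$
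Pairing each bar of $\min(P,Q)$ with itself completes this to a matching of $P$ with $Q$ at no extra cost. ∎

## 3. The proof

Fix $k$. Given a diagram $F$, choose any grid $t_0<\dots<t_m$ containing the endpoints of its bars. Call the intervals $[t_j,t_{j+1})$ *cells*. Every bar of $F$ is a union of cells.

If at least $k$ bars of $F$ contain the cell $e=[s,t)$, let $h$ be the $k$-th largest of their right endpoints, and define the *step*
$$S_e(F)=[s,h)-[t,h).$$
Otherwise put $S_e(F)=0$. In both cases $\|S_e(F)\|\le|e|$, where $|\cdot|$ denotes length.

**Lemma 2 (step formula).** $\displaystyle F_k=\sum_e S_e(F)$.

*Proof.* We check (1) at a bar $[x,y)$. There, the rank function of $[s,h)-[t,h)$ equals $1$ if $s\le x<t$ and $y\le h$, and equals $0$ otherwise. So only the cell $e$ containing $x$ can contribute. If there is no such cell, both sides of (1) vanish.

The bars of $F$ containing $[x,y)$ are those that contain $e$ and have right endpoint at least $y$. There are at least $k$ of them exactly when $h$ is defined and $y\le h$. ∎

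**Lemma 3.** *Let $F=\sum_i I_i$ and $G=\sum_i J_i$, where $I_i=[a_i,b_i)$ and $J_i=[c_i,b_i)$ may be empty. Let $U$ be the union of the symmetric differences $I_i\,\triangle\, J_i$. Then:*

- *(i) $\|F_k-G_k\|\le 2|U|$.*
- *(ii) If $J_i\subseteq I_i$ for all $i$ and $F$ has depth at most $k$, then $\|F_k-G_k\|\le |U|$.*

*The same holds if instead each $J_i$ has the same left endpoint as $I_i$.*

*Proof.* Use one grid for both $F$ and $G$, so that $U$ is a union of cells. A cell $e$ outside $U$ lies in $I_i$ if and only if it lies in $J_i$. Since the right endpoints agree, $S_e(F)=S_e(G)$. Hence, by Lemma 2,
$$F_k-G_k=\sum_{e\subseteq U}S_e(F)-\sum_{e\subseteq U}S_e(G).$$
Each of the two sums has norm at most $|U|$. This proves (i).

In (ii), a cell $e\subseteq U$ lies in strictly fewer bars of $G$ than of $F$, and so in fewer than $k$ bars of $G$. Thus the second sum vanishes.

For the last assertion, apply the reflection $[a,b)\mapsto[-b,-a)$. It preserves costs. It also preserves inclusions, so it commutes with $F\mapsto F_k$. ∎

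**Proof of (a).** Take a matching (2). Move all the births, and then all the deaths:
$$D=\sum_i[a_i,b_i)\ \longrightarrow\ \sum_i[c_i,b_i)\ \longrightarrow\ \sum_i[c_i,d_i)=E.$$
Let $X_i$ be the closed interval between $a_i$ and $c_i$, and let $Y_i$ be the closed interval between $b_i$ and $d_i$. Lemma 1 and two applications of Lemma 3(i) give
$$W(D_k,E_k)\le 2\,\Bigl|\bigcup_i X_i\Bigr|+2\,\Bigl|\bigcup_i Y_i\Bigr|. \tag{3}$$
The right side is at most $2\sum_i(|a_i-c_i|+|b_i-d_i|)$. Take the infimum over matchings. ∎

**Proof of (b).** For $k>K$, the vanishing is immediate from (1). For $k=K$, take a matching (2) and intersect the matched intervals:
$$C=\sum_i\bigl[\max(a_i,c_i),\,\min(b_i,d_i)\bigr).$$
We obtain $C$ from $D$ by shortening intervals first on the left and then on the right. Shortening does not increase the depth, so Lemma 3(ii) applies both times. The same is true for $E$. Writing $u_+=\max(u,0)$, we get
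$$\begin{aligned}
\|D_K-C_K\|&\le\sum_i\bigl((c_i-a_i)_++(b_i-d_i)_+\bigr),\\
\|E_K-C_K\|&\le\sum_i\bigl((a_i-c_i)_++(d_i-b_i)_+\bigr).
\end{aligned}$$
The right sides add up to the cost of the matching. Apply the triangle inequality and take the infimum. ∎

**Proof of (c).** If a signed diagram $A$ has integer endpoints, then
$$\|A\|=W(A^+,A^-)\ \ge\ \text{the number of bars of }A^+. \tag{4}$$
Indeed, each bar of $A^+$ is matched to a different integer point or to the diagonal, at a cost of at least $1$.

We use the example from [1]. Let $D=\sum_{i=1}^K[i,2K+i)$, and obtain $E$ by replacing $[K,3K)$ with $[K+1,3K)$. Both diagrams have depth $K$, and $W(D,E)=1$.

On the integer grid, only the step over $[K,K+1)$ changes. With $h=3K+1-k$, Lemma 2 gives
$$D_k-E_k=\begin{cases}[K,h)-[K+1,h)-[K,h-1)+[K+1,h-1)&\text{if }k<K,\\ [K,h)-[K+1,h)&\text{if }k=K.\end{cases}$$
In each line the intervals are distinct and nonempty. By (4), $W(D_k,E_k)\ge2$ for $k<K$, and $W(D_K,E_K)\ge1$. These match the upper bounds in (a) and (b). ∎

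## 4. Complements

The two-sided bound of [1] follows at once.

**Corollary.** *For diagrams $D$ and $E$ of depth at most $K$,*
$$W(D,E)\le\sum_{k=1}^K W(D_k,E_k)\le(2K-1)\,W(D,E),$$
*and both inequalities are sharp for every $K\geq 1$.*

*Proof.* By (1), $D$ and $\sum_{k\le K}D_k$ have the same rank function, so they are equal. The same holds for $E$. The left inequality is therefore the triangle inequality for $\|\cdot\|$. It is attained by $D=K\cdot[0,1)$ and $E=0$, where both sides equal $K$. The right inequality and its sharpness follow by summing the theorem over $k$. ∎

**Why (b) passes through the intersections.** The constant $1$ relies on the intermediate diagrams also having depth at most $K$, a point not discussed in [1]. Moving births first and deaths second does not ensure this.

For example, $D=[0,10)+[10,20)$ and $E=[0,9)+[9,20)$ have depth $1$. The intermediate diagram $F=[0,10)+[9,20)$ has depth $2$. Here $W(D,F)=1$, but
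$$D_1-F_1=[9,10)+[10,20)-[9,20)$$
has norm at least $2$ by (4). Passing through $C$ avoids this problem.
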